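# Tight Bounds for Threshold Widths of Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how slowly a monotone property can appear in the random geometric graph on $n$ uniform points of $[0,1]^d$, $d\ge2$. The probability of any such property rises from $\varepsilon$ to $1-\varepsilon$ within a range of radii of length $O((\ln(1/\varepsilon)/n)^{1/d})$, and this order is attained. This closes the gap left by Goel, Rai and Krishnamachari (2005), whose bounds carry a factor $(\ln n)^{3/4}$ in the plane and $(\ln n)^{1/d}$ in higher dimensions. The proof rests on an isoperimetric theorem: among permutation-invariant events, those that count the sample points in a single set have the smallest boundary, up to a universal constant. On the torus we gain a further, optimal, logarithmic factor. We also show that a coarse threshold on the torus can occur only at average degree of order $n^{-1/k}$ for an integer $k$.

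## 1 Introduction

We study the speed at which monotone properties appear in a random geometric graph. Let $X_1,\dots,X_n$ be independent uniform points of the cube $[0,1]^d$ or of the flat torus $\mathbb T^d$, with Euclidean distance $\rho$. The graph $G_n(r)$ joins $i$ and $j$ when $\rho(X_i,X_j)\le r$. An *increasing property* $\mathcal P$ is a family of graphs on $\{1,\dots,n\}$ that is closed under relabelling and adding edges, and contains the complete graph but not the empty one. Then $G_n(r)\in\mathcal P$ exactly when $r$ is at least the *hitting radius*
$$R=\min_{H\in\mathcal P}\ \max_{ij\in H}\rho(X_i,X_j).$$
Since $R$ is one of the pairwise distances, its law has no atoms. Writing $r(a)=\inf\{r:\mathbb P(R\le r)\ge a\}$, our object is the *threshold width*
$$\delta_n(\varepsilon):=r(1-\varepsilon)-r(\varepsilon),\qquad 0<\varepsilon\le\tfrac14 .$$

For graphs with independent edges, Friedgut and Kalai (1996) bounded the width of every increasing property, and Friedgut (1999) described the properties with coarse thresholds. For geometric graphs, many individual properties are understood precisely (Penrose, 2003), but general statements are scarce. McColm (2004) treated the line segment. Bradonjić and Perkins (2014) gave a sharpness criterion for properties that are monotone in the point set, a class that excludes connectivity and Hamiltonicity. See Perkins (2025) for a survey of thresholds.

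The closest result is due to Goel, Rai and Krishnamachari (2005). They found the exact worst-case width for $d=1$, and proved that for fixed $\varepsilon$ and every increasing property,
$$\delta_n(\varepsilon)\lesssim\begin{cases}(\ln n)^{3/4}\,n^{-1/2}&d=2,\\ (\ln n)^{1/d}\,n^{-1/d}&d\ge3.\end{cases}\tag{1}$$
Their examples have width of order $n^{-1/d}$, and to our knowledge the gap has remained open. Their proof compares two independent samples through a bottleneck matching. The right side of (1) is the true order of the cost of that matching (Leighton and Shor, 1989; Shor and Yukich, 1991), so this route cannot give more. The logarithms matter: (1) is at least of the order of the connectivity radius, so it does not imply $\delta_n(\varepsilon)=o(r(1/2))$ at or below that radius. In this work we remove them.

Our guiding idea comes from the work of Blanchard and Voráček (2024) on the local Glivenko–Cantelli problem. They replaced a worst-case logarithm of the dimension by an exact, instance-dependent rate. They did so by showing that a general profile is no worse than its worst *step*, and that a step reduces to a binomial estimate with a sub-Gaussian and a Poissonian regime. We establish the same principle for the boundaries of symmetric events.

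**Notation.** We write $\wedge$ for the minimum, $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ when also $g\lesssim f$. Constants are universal in Theorem 1 and its proof. Elsewhere they may depend on $d$ and on the parameter $\gamma$ of Theorem 3. A set or function of $n$ points is *symmetric* if it is invariant under permuting them. We set $\operatorname{Ent}(f)=\mathbb E[f\ln f]-\mathbb Ef\ln\mathbb Ef$.

**Outline of the paper.** Section 2 presents the results. Section 3 explains the reduction to steps, and Section 4 treats the torus. Section 5 settles the problem of Goel et al., and Section 6 concludes. Every argument that is sketched in the text is proved in the appendices.

## 2 Main results and discussion

### 2.1 Non-asymptotic bounds for symmetric events

Let $(M,\rho)$ be a connected Riemannian manifold, such as the open cube or the torus, with an absolutely continuous probability measure $\mu$. Give $M^n$ the measure $\mathbb P=\mu^{\otimes n}$ and the distance $\rho_\infty(x,y)=\max_i\rho(x_i,y_i)$. With $A^\eta$ the open $\eta$-neighbourhood of a Borel set $A$, put
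$$\mathbb P^+(A)=\liminf_{\eta\downarrow0}\frac{\mathbb P(A^\eta)-\mathbb P(A)}{\eta},$$
and define $\mu^+$ on $M$ in the same way. For $q\in(0,\frac12]$, let $I(q)$ be the infimum of $\mu^+(B)$ over sets of measure $q$ or $1-q$.

A *step event* is a set $\{x:\#\{i:x_i\in B\}\ge k\}$ with $B\subset M$ and $1\le k\le n$. The boundaries of step events are described by
$$\Psi_n(L):=\sup_{0<q\le1/2}\frac{q}{I(q)}\left(L\wedge\ln\Big(1+\sqrt{\tfrac{L}{nq}}\Big)\right).$$
The bracket has three regimes.

- If $nq\ge L$, the count in $B$ is sub-Gaussian and the bracket has order $\sqrt{L/(nq)}$.
- For smaller $q$, the count is Poissonian and the bracket has order $\ln(eL/(nq))$.
- Once a single point in $B$ has probability about $e^{-L}$, the bracket has order $L$.

**Theorem 1.** *For $\ln2\le L\le n$,*
$$\sup_A\frac{a\,(L\wedge\ln(1/a))}{\mathbb P^+(A)}\asymp\Psi_n(L),$$
*where $A$ ranges over symmetric Borel sets with $a:=\mathbb P(A)\wedge(1-\mathbb P(A))>0$. The same holds if $A$ ranges only over step events. The upper bound holds for every $L\ge\ln2$, with constant $64$.*

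The hitting radius is symmetric and $2$-Lipschitz for $\rho_\infty$. Applying Theorem 1 to its sublevel sets closes the gap in (1).

**Theorem 2.** *Let $d\ge2$. On the cube and on the torus, every increasing property satisfies*
$$\delta_n(\varepsilon)\lesssim\Big(\frac{\ln(1/\varepsilon)}{n}\Big)^{1/d},\qquad 0<\varepsilon\le\tfrac14 .$$
*On the cube, the property of being complete satisfies the reverse inequality for $e^{-n}\le\varepsilon\le\varepsilon_d$, where $\varepsilon_d>0$ depends only on $d$.*

In particular, $\delta_n(\varepsilon)=o(r(1/2))$ whenever the critical average degree tends to infinity, however slowly.

### 2.2 Non-asymptotic bounds on the torus

The extremal example on the cube is decided near the corners. On the torus no location is special, and thresholds are narrower.

**Theorem 3.** *Consider an increasing property on $\mathbb T^d$, $d\ge2$. Let $\varepsilon\le\frac14$ and $L=\ln(1/\varepsilon)$. If $d=2$, assume that $r(1-\varepsilon)\le n^{-\gamma}$ for a fixed $\gamma\in(0,\frac14]$. Then*
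$$\delta_n(\varepsilon)\lesssim\frac{L}{n^{1/d}\,(L+\ln n)^{1-1/d}}.$$

For connectivity, $n\theta_dR^d-\ln n$ converges to the Gumbel law, where $\theta_d$ is the volume of the unit ball (Penrose, 1997). Connectivity therefore attains this order for every fixed $\varepsilon$ and large $n$.

### 2.3 Location of coarse thresholds

A sequence of increasing properties with medians $r_n=r(1/2)$ has a *sharp threshold* if $R/r_n\to1$ in probability. Otherwise the threshold is *coarse*. The critical average degree is of order $\lambda_n:=nr_n^d$.

**Theorem 4.** *Let $d\ge2$. If a sequence of increasing properties has a coarse threshold on $\mathbb T^d$, then for some integer $k\ge1$, the quantity $n\lambda_n^k$ has a limit in $(0,\infty)$ along a subsequence.*

Every $k$ occurs, because at that scale the number of $(k+1)$-cliques is asymptotically Poisson (Penrose, 2003, Chapter 3). Theorem 4 is a geometric counterpart of Friedgut's theorem that coarse thresholds in $G(n,p)$ lie at rational powers of $n$. In particular, every increasing property with critical average degree of constant order has a sharp threshold.

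## 3 Boundaries of symmetric events for product distributions

This section describes the proof of Theorem 1. The details are in Appendix A.

### 3.1 Preliminaries and general strategy

For a Lipschitz function $F$ on $M^n$, let $\operatorname{Per}(F)=\mathbb E\sum_i|\nabla_iF|$. If $F$ is $\beta$-Lipschitz for $\rho_\infty$, then $\sum_i|\nabla_iF|\le\beta$ at every point of differentiability, hence almost everywhere. If $F$ is symmetric, then $\mathbb E|\nabla_iF|=\operatorname{Per}(F)/n$.

We use three classical facts.

- A Lipschitz function $h$ on $M$ satisfies the co-area inequality $\int\mu^+(h>t)\,dt\le\int|\nabla h|\,d\mu$ (Bobkov and Houdré, 1997).
- A probability density $h$ satisfies $\int(\sqrt h-1)^2d\mu\le\operatorname{Ent}(h)$.
- The entropy of a density with respect to a product measure is at least the sum of the entropies of its marginals. Its use for symmetric events goes back to Csiszár (1984).

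We reveal the points one at a time. By symmetry, the next point carries only a small share of the remaining entropy. This leaves an inequality for a single point, which we reduce to steps.

### 3.2 Step events control all symmetric events

**Lemma 5.** *Let $h\le D$ be a Lipschitz probability density on $(M,\mu)$ with $\operatorname{Ent}(h)\le H$. Then*
$$\operatorname{Ent}(h)\le2\sup_{q}\frac{q}{I(q)}\Big(\ln(1+D)\wedge4\ln\big(1+\sqrt{H/q}\big)\Big)\int|\nabla h|\,d\mu ,$$
*provided the supremum is finite.*

**Proposition 6.** *Let $F:M^n\to[0,1]$ be symmetric and Lipschitz. If $L\ge\ln2$ and $\Psi_n(L)<\infty$, then*
$$\operatorname{Ent}(F)\le32\,\Psi_n(L)\operatorname{Per}(F)+4Le^{-4L}.$$

**Sketch of proof.** Lemma 5 comes from writing $h$ as a superposition of the steps $\mathbf 1_{h>t}$. When $j$ points remain hidden, it applies with $H=4L/j$. This costs a factor $\sqrt{n/j}$, whose average over $j$ is at most $2$. ∎

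### 3.3 Estimating the boundary of step events

**Proposition 7.** *Let $q\in(0,\frac12]$ and $\ln2\le L\le n$. If $\mu(B)\in\{q,1-q\}$, then some step event $A$ built on $B$ satisfies*
$$\frac{a\,(L\wedge\ln(1/a))}{\mathbb P^+(A)}\gtrsim\frac{q}{\mu^+(B)}\left(L\wedge\ln\Big(1+\sqrt{\tfrac{L}{nq}}\Big)\right).$$

**Sketch of proof.** We choose $k$ so that the binomial tail is $e^{-\Omega(L)}$, and bound its logarithmic derivative in $q$. ∎

Theorem 1 follows from Propositions 6 and 7.

### 3.4 Discussion and comparison with the literature

Outside its constant regime, the step deviation $\phi_{J,q}(n)$ of Blanchard and Voráček has order $L/\big(n\ln(1+\sqrt{L/(nq)})\big)$ with $L=\ln(J+1)$. The logarithm in $\Psi_n$ is thus the one that governs their problem. They pass from steps to general profiles by a union bound. Here that role is played by entropy and the co-area inequality.

For the Gaussian measure, $\Psi_n(1)\asymp(\ln n)^{-1/2}$, in agreement with the bound of Keller, Mossel and Sen (2012) for transitive sets. For the unit interval, $\Psi_n(L)\lesssim\sqrt{L/n}$, which is the one-dimensional rate of Goel et al. On the cube and the torus with $d\ge2$, the isoperimetric inequality gives $I(q)\gtrsim q^{1-1/d}$. Since $\ln(1+z)\le\frac d2z^{2/d}$,
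$$\Psi_n(L)\lesssim(L/n)^{1/d}.\tag{2}$$

For $a\le\frac14$, call $[r(a),r(2a)]$ and $[r(1-2a),r(1-a)]$ the *pieces of level $a$*.

**Corollary 8.** *On the cube and the torus with $d\ge2$, a piece of level $a$ has length $\lesssim n^{-1/d}(\ln(1/a))^{1/d-1}$.*

**Proof.** Let $\Phi(t)=\mathbb P(R\le t)$ and $L=\ln(1/a)$. Since $R$ is $2$-Lipschitz, $\mathbb P^+(R\le t)\le2\Phi'(t)$ for almost every $t$. On the piece, $\Phi\wedge(1-\Phi)\in[a,2a]$, and $\ln\frac1{2a}\ge L/2$. Theorem 1 gives $aL/2\le128\,\Psi_n(L)\Phi'(t)$. The integral of $\Phi'$ over the piece is at most $a$, so its length is at most $256\,\Psi_n(L)/L$. Now use (2). ∎

The interval $[r(\varepsilon),r(1-\varepsilon)]$ is the union of the pieces with levels in $\mathcal A_\varepsilon=\{2^i\varepsilon:i\ge0,\ 2^i\varepsilon\le\frac14\}\cup\{\frac14\}$. With $L=\ln(1/\varepsilon)$ and any $b\ge0$,
$$\sum_{a\in\mathcal A_\varepsilon}\big(b+\ln(1/a)\big)^{1/d-1}\lesssim L\,(b+L)^{1/d-1}.\tag{3}$$

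## 4 Threshold widths on the torus

On the torus, $R$ is also *translation invariant*: it is unchanged when all points are shifted by the same vector. We exploit this through the scheme of Kahn, Kalai and Linial (1988). Playing a boundary estimate against noise sensitivity, in the sense of Benjamini, Kalai and Schramm (1999), follows Eldan, Kindler, Lifshitz and Minzer (2022). The usual hypercontractive inequality is unavailable here, and Lemma 10 replaces it.

Fix an integer $1\le m\le n/2$ and a real $\Lambda\ge1$. For $\zeta\in\mathbb Z^d$, let $\kappa(\zeta)$ be the least integer $j\ge0$ with $|\zeta|\le2^j\Lambda$. For a tuple $\xi=(\xi_i)$ of such frequencies, put
$$\deg\xi=\#\{i:\xi_i\ne0\},\qquad\kappa(\xi)=\sum_i\kappa(\xi_i).$$
Call $\xi$ *low* if $\deg\xi\le m$ and $\kappa(\xi)\le m$. Sub-tuples of low tuples are low.

**Lemma 9.** *Let $d\ge2$, and let $F:(\mathbb T^d)^n\to[0,1]$ be symmetric and Lipschitz. Then*
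$$\sum_{\deg\xi>m}|\hat F(\xi)|^2\lesssim\frac{\operatorname{Per}(F)}{n^{1/d}m^{1-1/d}},\qquad\sum_{\kappa(\xi)>m}|\hat F(\xi)|^2\lesssim\frac{\operatorname{Per}(F)}{m\Lambda}.$$

**Lemma 10.** *Let $p\ge2$ and $n/2\le n'\le n$. If $Q:(\mathbb T^d)^{n'}\to\mathbb C$ is symmetric and has only low frequencies, then*
$$\|Q\|_p\le K\|Q\|_2,\qquad K:=\big(C_{p,d}(1+m\Lambda^d/n)\big)^m .$$

**Lemma 11.** *Let $F$ be as in Lemma 9 and translation invariant. Let $T$ be convolution in the last variable with a probability measure $\nu$, and put $\iota=\mathbb E|F-TF|$. Then*
$$\sum_{\xi\text{ low}}|\hat F(\xi)|^2\sum_{i=1}^n|1-\hat\nu(\xi_i)|^2\le nK^2\iota^{2-2/p}.$$

The *ramp* on an interval $[s,s+w]$ is $F=\varphi(R)$, where $\varphi$ is $0$ up to $s$, is $1$ from $s+w$ on, and is linear in between. It satisfies
$$\operatorname{Var}F\ge\mathbb P(R\le s)\,\mathbb P(R\ge s+w),\qquad\operatorname{Per}(F)\le\tfrac2w\,\mathbb P(s<R<s+w).\tag{4}$$

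**Proposition 12.** *Let $d\ge2$ and $\gamma\in(0,\frac14]$. Let $F$ be a ramp with $w\ge n^{-1/d}/\ln n$. If $d=2$, assume $s+w\le n^{-\gamma}$. For $n\ge n_0(d,\gamma)$,*
$$\operatorname{Var}F\le\frac{C_{d,\gamma}\operatorname{Per}(F)}{n^{1/d}(\ln n)^{1-1/d}}+n^{-\gamma/10}.$$

These four statements are proved in Appendix B.

**Proof of Theorem 3.** If $d\ge3$, set $\gamma=\frac14$. We claim that a piece of level $a\in\mathcal A_\varepsilon$ has length
$$w\lesssim n^{-1/d}\big(\ln n+\ln(1/a)\big)^{1/d-1}.$$
If $a<n^{-\gamma/20}$, or if $n$ is bounded, this follows from Corollary 8. Otherwise $\ln(1/a)\le\ln n$, and we may assume $w\ge n^{-1/d}/\ln n$. By (4), the ramp on the piece has variance at least $a/2$ and $\operatorname{Per}(F)\le2a/w$. For large $n$ we have $n^{-\gamma/10}\le a/4$, so Proposition 12 gives the claim. Summing with (3) finishes the proof. ∎

Theorem 4 uses the same lemmas with other parameters, and is proved in Appendix C.

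## 5 On the open problem from Goel, Rai and Krishnamachari (2005)

**Proof of Theorem 2.** The upper bound follows from Corollary 8 and (3) with $b=0$.

The lower bound is elementary, and we include it to track $\varepsilon$. For completeness of the graph, $R$ is the diameter of the sample. Two cubes of volume $2/n$ placed at opposite corners are both occupied with probability at least $1-2e^{-2}>\frac12$. Hence
$$r(1-\varepsilon)\ge r(1/2)\ge\sqrt d-2\sqrt d\,(2/n)^{1/d}.$$

If $|x-y|>\sqrt d-t\ge0$, then $\sum_l(1-|x_l-y_l|^2)<2\sqrt d\,t$. Every coordinate of $x$ is then within $2\sqrt d\,t$ of $\{0,1\}$, which confines $x$ to a set of volume at most $(4\sqrt d\,t)^d$. Let $L=\ln(1/\varepsilon)\le n$, and choose $t$ with $(4\sqrt d\,t)^d=L/(2n)$. Then
$$\mathbb P(R\le\sqrt d-t)\ge\Big(1-\frac L{2n}\Big)^n\ge\varepsilon .$$
So $\delta_n(\varepsilon)\ge t-2\sqrt d\,(2/n)^{1/d}$. This is $\gtrsim(L/n)^{1/d}$ once $L$ exceeds a constant depending on $d$. ∎

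## 6 Conclusion and future work

We have found the worst-case threshold width on the cube in every dimension $d\ge2$, a sharper bound on the torus, and the possible locations of coarse thresholds there. Theorem 1 also applies to other symmetric Lipschitz functions. One example is the bottleneck matching cost, whose planar case is studied by Cheng, Otto, Palmieri and Wachtel (2026).

Several questions remain. We have not tracked the dependence on $d$ in Theorems 2 and 3. Theorem 4 does not cover the circle. On the cube, we prove sharpness only when the average degree diverges. It would also be interesting to know whether connectivity is extremal on the torus with the exact constant.

## Appendix A. Proofs of Section 3

**Proof of Lemma 5.** Put $\ell=\ln\frac{1+h}2$. We have pointwise
$$h\ln h-h+1\le2(h-1)\ell,\qquad|\ell|\le2\ln\big(1+|\sqrt h-1|\big).\tag{5}$$
For $h\ge1$, both follow from $h\ln h-h+1\le(h-1)\ln h$ and $\ell\le\ln h\le2\ell$. For $h\le1$, the first follows from $h\ln h-h+1\le(h-1)^2$ and $\ell\le(h-1)/2$. With $z=1-\sqrt h\in[0,1]$, the second reads $(1+z)^2+(1-z^2)^2\ge2$, which is true.

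We now decompose $h$ into steps. By (5),
$$\operatorname{Ent}(h)\le2\operatorname{Cov}(h,\ell)=2\int_0^\infty\operatorname{Cov}(\mathbf 1_{h>t},\ell)\,dt.\tag{6}$$
Let $\mu(B)=q\in(0,\frac12]$. By (5), Jensen's inequality and $\int(\sqrt h-1)^2d\mu\le H$,
$$\int_B|\ell|\,d\mu\le2q\ln\big(1+\sqrt{H/q}\big),\qquad\int|\ell|\,d\mu\le2\ln\big(1+\sqrt H\big).$$
Also, $\ell$ ranges in an interval of length $\ln(1+D)$. Therefore
$$|\operatorname{Cov}(\mathbf 1_B,\ell)|\le q\Big(\ln(1+D)\wedge4\ln\big(1+\sqrt{H/q}\big)\Big),$$
and the same holds for the complement of $B$. So the integrand in (6) is at most $\mu^+(h>t)$ times the supremum in the statement. The co-area inequality concludes. ∎

**Proof of Proposition 6.** Let $Z_k=\mathbb E[F\mid X_1,\dots,X_k]$. Let $\tau$ be the first $k\ge0$ with $Z_k<e^{-4L}$, and set $\tau=n$ if there is none. Since $Z_n\ln Z_n\le0$ and $z\ln(1/z)$ increases on $[0,e^{-4L}]$,
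$$\mathbb E[Z_n\ln Z_n-Z_\tau\ln Z_\tau]\le4Le^{-4L}.$$
On $\{\tau\ge k\}$, define the density $h_k(y)=Z_k(X_1,\dots,X_{k-1},y)/Z_{k-1}$. Telescoping gives
$$\mathbb E[Z_\tau\ln Z_\tau]-Z_0\ln Z_0=\sum_{k=1}^n\mathbb E\big[\mathbf 1_{\tau\ge k}Z_{k-1}\operatorname{Ent}(h_k)\big].\tag{7}$$

Fix $X_1,\dots,X_{k-1}$ with $\tau\ge k$, and let $j=n-k+1$. As a function of the other $j$ points, $F/Z_{k-1}$ is a density bounded by $e^{4L}$, so its entropy is at most $4L$. By symmetry, all its $j$ marginals equal $h_k$. Hence $h_k\le e^{4L}$ and $\operatorname{Ent}(h_k)\le4L/j$.

We have $\ln(1+e^{4L})\le5L$, and $\ln(1+cz)\le c\ln(1+z)$ for $c=2\sqrt{n/j}\ge1$. Lemma 5 thus gives
$$\operatorname{Ent}(h_k)\le16\sqrt{n/j}\ \Psi_n(L)\int|\nabla h_k|\,d\mu .$$
By Jensen's inequality,
$$\mathbb E\Big[\mathbf 1_{\tau\ge k}Z_{k-1}\int|\nabla h_k|\,d\mu\Big]\le\mathbb E|\nabla_kF|=\frac{\operatorname{Per}(F)}n.$$
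Since $\sum_{j\le n}\sqrt{n/j}\le2n$, the sum (7) is at most $32\,\Psi_n(L)\operatorname{Per}(F)$. ∎

**Proof of Proposition 7.** Let $Y\sim\operatorname{Bin}(n,q)$ and $1\le k\le n$. Put
$$b=\frac{\partial}{\partial q}\mathbb P(Y\ge k)=\frac kq\,\mathbb P(Y=k)=\frac{\mathbb E[(Y-nq)\mathbf 1_{Y\ge k}]}{q(1-q)}.$$
Let $A$ require at least $k$ points in $B$ if $\mu(B)=q$, and at least $n-k+1$ points otherwise. In both cases $a=\mathbb P(Y\ge k)\wedge\mathbb P(Y<k)$. The set $A^\eta$ lies in the corresponding step event for $B^\eta$, so $\mathbb P^+(A)\le b\,\mu^+(B)$. It remains to bound $a(L\wedge\ln(1/a))/b$ from below for a suitable $k$.

*Poissonian regime: $nq\le e^{-8}L$.* Let $u=\ln(eL/(nq))\ge9$ and $k=\lceil L/u\rceil$. Then $\ln\frac k{enq}\ge u-2-\ln u\ge u/2$. Hence
$$\mathbb P(Y\ge k)\le(enq/k)^k\le e^{-ku/2}\le e^{-L/2}\wedge\tfrac12 .$$
So $a=\mathbb P(Y\ge k)$ and $b\le ka/q$. The ratio is at least $qL/(2k)\ge\frac q4(L\wedge u)$. This suffices, because $u\ge\ln(1+\sqrt{L/(nq)})$.

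*Sub-Gaussian regime: $nq>e^{-8}L$.* Let $x=e^{-4}\sqrt{nqL}\le nq$ and $k=\lceil nq+x\rceil\le n$. Chernoff's bound gives
$$\mathbb P(Y\ge k)\le e^{-x^2/(3nq)}=\exp(-e^{-8}L/3).$$
Hence $a\gtrsim\mathbb P(Y\ge k)$ and $\ln(1/a)\gtrsim L$. For $j\ge k$ we have $\mathbb P(Y=j+1)\le\frac{nq}{nq+x}\mathbb P(Y=j)$. Summing a geometric series,
$$\mathbb E[Y-nq\mid Y\ge k]\le x+1+nq/x\lesssim\sqrt{nqL}.$$
So $b\lesssim a\sqrt{nqL}/q$, and the ratio is $\gtrsim q\sqrt{L/(nq)}\ge q\ln(1+\sqrt{L/(nq)})$. ∎

**Proof of Theorem 1.** The lower bound follows from Proposition 7. For the upper bound, note that $\Psi_n(L)$ is nondecreasing and $\Psi_n(L)/L$ is nonincreasing. We may assume that $\Psi_n$ and $\mathbb P^+(A)$ are finite.

Let $F_\eta=(1-\rho_\infty(\cdot,A)/\eta)_+$. Its gradient vanishes almost everywhere outside $A^\eta\setminus A$. Along a suitable sequence $\eta\downarrow0$, we therefore have $F_\eta\to\mathbf 1_A$ in $L^1$ and $\limsup\operatorname{Per}(F_\eta)\le\mathbb P^+(A)$.

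Apply Proposition 6 with $L'=\ln(1/a)$ to whichever of $F_\eta$ and $1-F_\eta$ has mean tending to $a$. In the limit,
$$aL'\le32\,\Psi_n(L')\,\mathbb P^+(A)+4L'a^4.$$
Since $4a^4\le a/2$, we get $aL'\le64\,\Psi_n(L')\,\mathbb P^+(A)$. The two monotonicity properties give $\frac{L\wedge L'}{L'}\Psi_n(L')\le\Psi_n(L)$, which concludes. ∎

## Appendix B. Proofs of Section 4

For a symmetric Lipschitz $F$ and $z\in(\mathbb R^d)^n$, integration along a segment gives
$$\|F(\cdot+z)-F\|_1\le\frac{\operatorname{Per}(F)}n\sum_i|z_i|.\tag{8}$$

**Proof of Lemma 9.** Keep the martingale $Z_k$ of Appendix A. Fix $X_1,\dots,X_{k-1}$, let $j=n-k+1$, and put $g(y)=Z_k(X_1,\dots,X_{k-1},y)-Z_{k-1}$. The functions $g(X_k),\dots,g(X_n)$ are mutually orthogonal projections of $F$, so $\int g^2\le1/j$. Since $|g|\le1$, $\int g=0$ and $d/(d-1)\le2$, the Sobolev inequality gives
$$\Big(\int g^2\Big)^{1-1/d}\le\|g\|_{d/(d-1)}\lesssim\int|\nabla g| .$$
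Together these yield $\mathbb E(Z_k-Z_{k-1})^2\lesssim j^{-1/d}\operatorname{Per}(F)/n$.

Let $E_S$ integrate out the variables in $S$. Summing over $j\le|S|$ and using symmetry,
$$\|F-E_SF\|_2^2\lesssim|S|^{1-1/d}\operatorname{Per}(F)/n.$$
Put each index in $S$ independently with probability $1/m$, and average. The left side becomes $\sum_\xi|\hat F(\xi)|^2(1-(1-1/m)^{\deg\xi})$, while $\mathbb E|S|^{1-1/d}\le(n/m)^{1-1/d}$. This proves the first bound.

For the second, let $z_1,\dots,z_n$ be independent copies of $\sum_{j\ge0}\beta_jN_j/(2^j\Lambda)$. Here the $\beta_j$ are Bernoulli$(1/m)$, the $N_j$ are standard Gaussian vectors, and all are independent. Then $\mathbb E|z_1|\lesssim1/(m\Lambda)$, and
$$0\le\mathbb Ee^{2\pi i\zeta\cdot z_1}=\prod_{j\ge0}\Big(1-\frac{1-e^{-2\pi^2|\zeta|^2/(2^j\Lambda)^2}}m\Big)\le e^{-\kappa(\zeta)/(2m)}.$$
By Parseval's identity, $0\le F\le1$ and (8),
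$$2\sum_\xi|\hat F(\xi)|^2\big(1-e^{-\kappa(\xi)/(2m)}\big)\le\mathbb E_z\|F(\cdot+z)-F\|_2^2\lesssim\frac{\operatorname{Per}(F)}{m\Lambda}.\qquad∎$$

**Proof of Lemma 10.** In this proof $C$ depends on $p$ and $d$. Splitting $Q$ by degree costs a factor $m+1$. So assume $Q=\sum_{|S|=k}g(X_S)$ with $1\le k\le m$, where $g$ is symmetric, centred in each variable, and has only low frequencies. Then $\|Q\|_2^2=\binom{n'}k\|g\|_2^2$.

We first introduce random signs, as in Bourgain's appendix to Friedgut (1999). For a centred variable $Y$, a constant $b$ and an independent sign $\sigma$, one has $\|b+Y/2\|_p\le\|b+\sigma Y\|_p$. Applying this in each coordinate gives
$$\|Q\|_p\le2^k\Big\|\sum_Sg(X_S)\prod_{i\in S}\sigma_i\Big\|_p .$$
Bonami's inequality bounds the $L^p$ norm of a degree-$k$ polynomial in signs by $(p-1)^{k/2}$ times its $L^2$ norm (O'Donnell, 2014, Chapter 9). Hence
$$\|Q\|_p^2\le(4p)^k\Big\|\sum_S|g(X_S)|^2\Big\|_{p/2}.\tag{9}$$

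Split $g=\sum_{\mathbf j}g_{\mathbf j}$ according to $\mathbf j=(\kappa(\xi_1),\dots,\kappa(\xi_k))$. The terms are orthogonal, and there are at most $\binom{m+k}k\le4^m$ of them. Let $V_j$ be a de la Vallée Poussin kernel on $\mathbb T^d$ with
$$\hat V_j(\zeta)=1\ \text{ for }|\zeta|\le2^j\Lambda,\qquad\|V_j\|_1\le C,\qquad\|V_j\|_\infty\le C(2^j\Lambda)^d.$$
Convolution with $V_{j_1}\otimes\dots\otimes V_{j_k}$ fixes $g_{\mathbf j}$. Two applications of Cauchy–Schwarz therefore give
$$\sum_S|g(X_S)|^2\le\frac{C^m}{k!}\sum_{\mathbf j}\int|g_{\mathbf j}(y)|^2\prod_{l=1}^k\Big(\sum_{i\le n'}|V_{j_l}(X_i-y_l)|\Big)dy .$$

Independent variables $Y_i\in[0,b]$ satisfy $\|\sum Y_i\|_t\lesssim\sum\mathbb EY_i+tb$ for $t\ge1$. With $t=pk/2$, the $l$-th factor above has $L^t$ norm at most $Cn2^{dj_l}(1+m\Lambda^d/n)$. By the inequalities of Hölder and Minkowski, and $\sum_lj_l\le m$,
$$\Big\|\sum_S|g(X_S)|^2\Big\|_{p/2}\le C^m(1+m\Lambda^d/n)^m\,\frac{n^k}{k!}\|g\|_2^2 .$$
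Since $n^k/k!\le(2e)^k\binom{n'}k$, the claim follows from (9). ∎

**Proof of Lemma 11.** For $y\in\mathbb T^d$, let $f_y=(F-TF)(\cdot,y)$. It is a symmetric function of $n-1$ points with $|f_y|\le1$. By translation invariance, $\mathbb E|f_y|=\iota$ for every $y$. Let $Q_y$ be its projection on the low frequencies. By Lemma 10,
$$\|Q_y\|_2^2=\langle Q_y,f_y\rangle\le K\|Q_y\|_2\,\|f_y\|_{p/(p-1)}\le K\|Q_y\|_2\,\iota^{1-1/p}.$$
Therefore
$$\sum_{\xi\text{ low}}|\hat F(\xi)|^2|1-\hat\nu(\xi_n)|^2\le\int\|Q_y\|_2^2\,dy\le K^2\iota^{2-2/p}.$$
By symmetry, the same bound holds for each of the $n$ coordinates. ∎

**Proof of Proposition 12.** Take $p=100/\gamma$, $m=\lfloor c\ln n\rfloor$ and $\Lambda=(n/m)^{1/d}$. Choose $c=c(d,\gamma)>0$ so that $K\le n^{\gamma/50}$. By Lemma 9, the frequencies that are not low contribute at most the first term of the claimed bound. It remains to show that
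$$\Sigma:=\sum_{\xi\ne0\text{ low}}|\hat F(\xi)|^2\le n^{-\gamma/10}.$$
Note that $\operatorname{Per}(F)\le2/w\le2n^{1/d}\ln n$.

*Case $d\ge3$.* Apply Lemma 11 with $\nu$ uniform. By (8), $\iota\lesssim n^{-2/3}\ln n$. Hence $\Sigma\lesssim K^2n^{-1/3+2/p}\ln^2n$, which suffices.

*Case $d=2$.* Let $\Lambda_0=n^{\gamma/10}\le\Lambda$. Apply Lemma 11 with $\nu$ the law of a standard Gaussian vector divided by $\Lambda_0$. By (8), $\iota\lesssim n^{-1/2-\gamma/10}\ln n$. Moreover, $0\le\hat\nu(\zeta)\le\frac12$ for $|\zeta|>\Lambda_0$. So the low $\xi$ with $\max_i|\xi_i|>\Lambda_0$ contribute
$$\lesssim K^2n^{-\gamma/5+2/p}\ln^2n\le n^{-7\gamma/50}\ln^2n .$$

Let $Q$ be the projection of $F$ on the remaining nonzero low frequencies. To bound it, we use that $F$ comes from a graph property. Let $U=(-\Delta)^{-1}Q$, with $\Delta$ the Laplacian on $(\mathbb T^2)^n$. Then $U$ is real and symmetric, and $|\hat U|\le|\hat Q|$.

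Almost everywhere the pairwise distances are distinct, so $R$ coincides locally with a single $\rho(x_i,x_j)$. If $\nabla F\ne0$ at such a point, this distance is at most $n^{-\gamma}<\frac12$. In that case $\nabla_iF=-\nabla_jF$ has length $1/w$, and all other gradients vanish. Integrating by parts,
$$\|Q\|_2^2=\mathbb E\sum_i\nabla_iF\cdot\nabla_iU\le\frac1w\,\mathbb E\max_{i,j:\,\rho(X_i,X_j)\le n^{-\gamma}}|\nabla_iU-\nabla_jU|.\tag{10}$$

Expand in the first two variables:
$$U(y,z,\omega)=\sum_{|\zeta|,|\zeta'|\le\Lambda_0}U_{\zeta\zeta'}(\omega)\,e^{2\pi i(\zeta\cdot y+\zeta'\cdot z)}.$$
Symmetry gives $(\nabla_2U)(y,z,\omega)=(\nabla_1U)(z,y,\omega)$. Hence
$$|\nabla_1U-\nabla_2U|(y,z,\omega)\lesssim\rho(y,z)\,\Lambda_0^2\,W(\omega),\qquad W:=\sum_{\zeta\ne0,\ \zeta'}|U_{\zeta\zeta'}| .$$
Since $U$ is symmetric and has degree at most $m$, we have $\sum_{\xi:\xi_1\ne0}|\hat U(\xi)|^2\le m/n$. Each $U_{\zeta\zeta'}$ is symmetric with low frequencies, so Lemma 10 gives $\|W\|_p\lesssim\Lambda_0^4K\sqrt{m/n}$. Taking the maximum over at most $n^2$ pairs costs a factor $n^{2/p}$. Thus (10) yields
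$$\|Q\|_2^2\lesssim w^{-1}n^{-\gamma}\Lambda_0^6\,n^{2/p}K\sqrt{m/n}\lesssim n^{-18\gamma/50}\ln^2n .$$
Both contributions to $\Sigma$ are $o(n^{-\gamma/10})$. ∎

## Appendix C. Proof of the result on coarse thresholds

**Proof of Theorem 4.** Write $\lambda=\lambda_n$. Since the threshold is coarse, there are $\eta\in(0,1)$ and $\varepsilon\in(0,\frac14]$ such that, along a subsequence,
$$\mathbb P(|R/r_n-1|>\eta)>2\varepsilon .\tag{11}$$
Constants in this proof may depend on $\eta$ and $\varepsilon$. Passing to a further subsequence, we may assume that $n\lambda^k$ converges in $[0,\infty]$ for every $k\ge1$, and that one of the three regimes below holds. Suppose, for a contradiction, that every such limit is $0$ or $\infty$.

By counting spanning trees, the expected number of connected sets of $j+1\ge2$ vertices in $G_n(tr_n)$ is at most
$$\binom n{j+1}(j+1)^{j-1}(\theta_dt^dr_n^d)^j\le n(Ct^d\lambda)^j.\tag{12}$$

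*Regime 1: $\lambda\ge(\ln n)^{-1/2}$.* If $d=2$ and $r_n\ge n^{-1/3}$, Theorem 2 gives $\delta_n(\varepsilon)=o(r_n)$. If $d=2$ and $r_n<n^{-1/3}$, it gives $r(1-\varepsilon)\le n^{-1/4}$ for large $n$. In this case, and whenever $d\ge3$, Theorem 3 gives
$$\delta_n(\varepsilon)/r_n\lesssim\lambda^{-1/d}(\ln n)^{1/d-1}\le(\ln n)^{-1/4}.$$
Either way, (11) fails for large $n$.

*Regime 2: $\lambda<(\ln n)^{-1/2}$ and $k_*:=\ln n/\ln(1/\lambda)\to\infty$.* By (4) and (11), the ramp $F$ on one of the intervals $[(1-\eta)r_n,r_n]$ and $[r_n,(1+\eta)r_n]$ has $\operatorname{Var}F\ge\varepsilon/2$ and $\operatorname{Per}(F)\lesssim1/r_n$.

This function depends only on the pairwise distances truncated at $2r_n$. Fix $\omega=(X_1,\dots,X_{n-1})$, and let $V$ be the union of the open balls of radius $2r_n$ around these points. Outside $V$, the function $F(\omega,\cdot)$ equals a constant $F_0(\omega)$.

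For large $n$, apply (12) with $t=4$ and $C4^d\lambda\le\sqrt\lambda$. With probability at least $1-n^{-3}$, every component of $V$ consists of at most $\lceil8k_*\rceil$ balls. Such a component $V'$ has diameter $o(1)$ and volume $\lesssim k_*r_n^d$. The inequalities of Hölder and Sobolev in $\mathbb R^d$ give
$$\int_{V'}|F(\omega,y)-F_0(\omega)|\,dy\lesssim k_*^{1/d}r_n\int_{V'}|\nabla_nF(\omega,y)|\,dy .$$
Let $T$ average over the last variable. Summing over components and taking expectations,
$$\iota=\mathbb E|F-TF|\lesssim k_*^{1/d}r_n\operatorname{Per}(F)/n+n^{-3}\lesssim k_*^{1/d}/n .$$

Take $m=\lfloor k_*/100\rfloor$, $\Lambda=1/r_n$ and $p=4$. We bound three parts of the spectrum.

- We have $\sum_\xi\deg\xi\,|\hat F(\xi)|^2=n\|F-TF\|_2^2\le n\iota$. So the frequencies with $\deg\xi>m$ have mass $\lesssim k_*^{1/d-1}\to0$.
- By Lemma 9, those with $\kappa(\xi)>m$ have mass $\lesssim1/m\to0$.
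- For large $n$, $m\le\ln n\le\lambda^{-2}$, so $K=(C(1+m/\lambda))^m\le\lambda^{-4m}\le n^{1/25}$. By Lemma 11, the nonzero low frequencies have mass at most $nK^2\iota^{3/2}\to0$.

Hence $\operatorname{Var}F\to0$, a contradiction.

*Regime 3: $\lambda\le n^{-c}$ for some $c>0$.* Let $k\ge0$ be the largest integer with $n\lambda^k\to\infty$, so that $n\lambda^{k+1}\to0$. Fix $t>0$. By (12), with probability tending to one, all components of $G_n(tr_n)$ have at most $k+1$ vertices.

Let $\Gamma$ be a connected graph with $j+1$ vertices, $1\le j\le k$. By scaling, for large $n$ the expected number of induced copies of $\Gamma$ equals $c_\Gamma\binom n{j+1}(tr_n)^{dj}$ for a constant $c_\Gamma\ge0$. If $c_\Gamma=0$, there is almost surely no copy.

Otherwise the mean has order $n\lambda^j\to\infty$. Copies on disjoint vertex sets are independent, and two overlapping copies form a connected set. So the variance is $O(n\lambda^j)$ by (12). Again by (12), the expected number of copies that are not components is $O(n\lambda^{j+1})$. Hence the number of components isomorphic to $\Gamma$, divided by $n\lambda^j$, tends in probability to $c_\Gamma t^{dj}/(j+1)!$.

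These limits increase strictly with $t$. Take $t<t'$, and let $G_n'$ be built on an independent sample. With probability tending to one, $G_n'(t'r_n)$ has at least as many components of each type with an edge as $G_n(tr_n)$. It then contains a relabelled copy of $G_n(tr_n)$. Since the property is increasing,
$$\mathbb P(R\le tr_n)\,\mathbb P(R>t'r_n)\to0 .$$
The choices $(t,t')=(1-\eta,1)$ and $(1,1+\eta)$ contradict (11). ∎
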